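\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A short proof of the Lai--Li bound towards\\ the Chowla--Milnor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $k\ge2$. Lai and Li showed that the numbers $\zeta(k,a/q)-(-1)^k\zeta(k,1-a/q)$, with $1\le a<q/2$ and $\gcd(a,q)=1$, span a $\Q$-linear space of dimension at least $(1/\log2-o(1))\log q$ as $q\to+\infty$. We give a short proof, with the same constant, in the manner of P\'olya's theorem on integer-valued entire functions. It rests on Dirichlet's approximation theorem, Cauchy's inequality, and a count of the zeros of a polynomial.
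\end{abstract}

\section{Introduction}

Let $k\ge2$ and $q\ge3$ be integers. This paper concerns the values at rational points of the Hurwitz zeta function
\[
\zeta(k,x):=\sum_{m=0}^{+\infty}\frac1{(m+x)^k},\qquad 0<x\le1.
\]
The guiding problem goes back to Chowla and Chowla \cite{CC1982} and to Milnor \cite{Mil1983}.

\begin{conjecture}[Chowla--Milnor]\label{conj}
The numbers $\zeta(k,a/q)$ with $1\le a<q$ and $\gcd(a,q)=1$ satisfy no nontrivial linear relation over $\Q$.
\end{conjecture}

The even parts $\zeta(k,a/q)+(-1)^k\zeta(k,1-a/q)$ of these numbers are algebraic multiples of $\pi^k$, and their span has the expected dimension $\varphi(q)/2$; see Gun, Murty, and Rath \cite{GMR2011}. We consider the odd parts.

\begin{definition}
For $0<x<1$, put $\zeta^-(k,x):=\zeta(k,x)-(-1)^k\zeta(k,1-x)$, and let
\[
V_k^-(q):=\operatorname{Span}_{\Q}\left\{\zeta^-\left(k,\frac aq\right)~\Big|~1\le a<\frac q2,\ \gcd(a,q)=1\right\}.
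\]
\end{definition}

Our aim is a simple proof of the following result of Lai and Li \cite[Theorem 1.5]{LL2025}.

\begin{theorem}\label{main}
For every fixed integer $k\ge2$,
\[
\dim_{\Q}V_k^-(q)\ge\left(\frac1{\log2}-o(1)\right)\log q\qquad\text{as } q\to+\infty.
\]
\end{theorem}

The proof in \cite{LL2025} applies a refined Nesterenko criterion to hypergeometric linear forms. This requires the exact asymptotics of the forms, which come from a long saddle-point analysis. Recently, Li \cite[Theorem 1]{Li2026} obtained a stronger bound, of order $\sqrt{q/(k\log q)}$, without saddle points. That proof constructs an integer polynomial with small moments, derives from it a family of linear forms, proves a rank statement by means of linear recurrences, and estimates the forms through an integral representation. An appendix of \cite{Li2026} also deduces Conjecture \ref{conj} from a theorem on Dirichlet $L$-values, taken there as an external input. We use none of these results.

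We regard $\zeta^-(k,x)$ as a meromorphic function $F(x)$ and cancel its poles in a large disk by a polynomial $P(x)$. Dirichlet's theorem gives an integer $Q$ for which $QPF$ is close to integers at many consecutive points of $q^{-1}\Z$. If $V_k^-(q)$ has small dimension, then $Q$ is small, and Cauchy's inequality forces the high-order differences of these integers to vanish. They are then the values of a polynomial, which is incompatible with the equation $F(x+1)-F(x)=-2/x^k$. Thus the proof needs no linear independence criterion, no integral representation or asymptotic formula, no polynomial with small moments, and no rank argument.

Several ingredients come from earlier work. The use of finite differences, which accounts for the constant $\log2$, is that of P\'olya \cite{Pol1915}. Our polynomial $P$ is a variant of the weights in \cite{LL2025} and \cite[\S4.1]{Li2026}, and the choice $r=\lfloor\log^2q\rfloor$ is taken from \cite{LL2025}. The closest work is \cite{Li2026}. It also uses Dirichlet's theorem, and its Lemma 4.2 obtains non-vanishing from a difference equation with no rational solution; see also \cite[\S5]{FLSZ2026}. In our setting that step reduces to counting zeros. Finally, placing the denominators inside $Q$ plays the part of the Fischler--Zudilin refinement \cite{FZ2010} of Nesterenko's criterion.

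We collect some elementary facts in \S\ref{sec_prel} and introduce $F$ and $P$ in \S\ref{sec_aux}. The approximation step occupies \S\ref{sec_approx}, and Theorem \ref{main} is proved in \S\ref{sec_proof}. Appendix \ref{sec_app}, which is not needed for Theorem \ref{main}, shows that the same construction recovers the order of magnitude of Li's bound for fixed $k$.

\textbf{Notation}: We write $d:=\dim_{\Q}V_k^-(q)$, $\N:=\{1,2,\ldots\}$, and $L_m:=\operatorname{lcm}\{1,\ldots,m\}$. The distance from a real number $y$ to $\Z$ is $\|y\|$.

\section{Preliminaries}\label{sec_prel}

We quote two classical results. The first is the Chebyshev-type bound $L_m\le3^m$ of Hanson \cite{Han1972}; any exponential bound would serve for Theorem \ref{main}. The second is a direct consequence of the box principle; see \cite[\S11.12]{HW}.

\begin{theorem}[Dirichlet]\label{dirichlet}
For any real numbers $\alpha_1,\ldots,\alpha_m$ and any $K\in\N$, there is an integer $t$ with $1\le t\le K^m$ such that $\|t\alpha_i\|\le1/K$ for all $i$.
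\end{theorem}

We also need two well-known facts, which we prove.

\begin{lemma}\label{lem_binom}
For any $y\in q^{-1}\Z$ and any integer $m\ge0$, we have $q^{2m}\binom ym\in\Z$.
\end{lemma}

\begin{proof}
Let $p$ be a prime. If $p\nmid q$, then $y\in\Z_p$, so $\binom ym\in\Z_p$ because $\Z$ is dense in $\Z_p$. If $p\mid q$, then $q^mm!\binom ym\in\Z$, and $q^m/m!\in\Z_p$ because $v_p(m!)\le m$.
\end{proof}

\begin{lemma}\label{lem_rational}
If $c\ne0$, then no $R\in\mathbb{C}(x)$ satisfies $R(x+1)-R(x)=c/x^k$.
\end{lemma}

\begin{proof}
A solution $R$ has a pole at $0$ or at $1$. Let $m_1$ and $m_2$ be its least and greatest integer poles. Then $R(x+1)-R(x)$ has poles at the distinct points $m_1-1$ and $m_2$, whereas $c/x^k$ has only one pole.
\end{proof}

\section{Auxiliary functions}\label{sec_aux}

Consider the meromorphic function
\[
F(x):=\sum_{m=0}^{+\infty}\frac1{(x+m)^k}-\sum_{m=1}^{+\infty}\frac1{(x-m)^k}.
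\]
Its poles are the integers, and each has order $k$. We have $F(x)=\zeta^-(k,x)$ for $0<x<1$, and shifting the indices gives
\begin{equation}\label{eq_F}
F(x+1)-F(x)=-\frac2{x^k}.
\end{equation}

\begin{definition}
For $n\in\N$, put $M:=2n+1$, $H:=q^{3(k+1)M}$, and
\[
P(x):=\left(q^{2M}\binom{x+n}{M}\right)^{k+1}=\left(\frac{q^{2M}}{M!}\prod_{m=-n}^{n}(x-m)\right)^{k+1},\qquad G(x):=P(x)F(x).
\]
\end{definition}

By Lemma \ref{lem_binom}, the polynomial $P$ takes integer values on $q^{-1}\Z$. The function $G$ is holomorphic for $|x|<n+1$ and vanishes at the integers in this disk.

\begin{lemma}\label{lem_size}
For all complex $x$ with $|x|\le n+1/2$, we have $|P(x)|\le H$ and $|G(x)|\le2^{k+3}H$.
\end{lemma}

\begin{proof}
Each factor $x-m$ of $P$ has modulus at most $M$, and $M^M/M!\le e^M\le q^M$. This gives the first bound. On the circle $|x|=n+1/2$,
\[
|F(x)|\le\sum_{m\in\Z}\bigl|n+\tfrac12-|m|\bigr|^{-k}\le4\zeta\left(k,\tfrac12\right)=4(2^k-1)\zeta(k)\le2^{k+3}.
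\]
The second bound follows by the maximum principle.
\end{proof}

\section{Approximations to the Hurwitz zeta values}\label{sec_approx}

We first remove the coprimality condition. The next statement is contained in \cite[Corollary 4.2]{LL2025}; we give a shorter proof.

\begin{lemma}\label{lem_all_a}
We have $F(a/q)\in V_k^-(q)$ for every $a\in\{1,\ldots,q-1\}$.
\end{lemma}

\begin{proof}
Let $\ell$ be a $\Q$-linear form on the span of these $q-1$ numbers that vanishes on $V_k^-(q)$. It suffices to show that $\ell=0$. Choose $a$ so that $\mu:=|\ell(F(a/q))|$ is maximal. If $\gcd(a,q)=1$, then $\mu=0$, since $F(1-x)=(-1)^{k-1}F(x)$. Otherwise, let $p$ be a prime dividing $a$ and $q$. Splitting the series for $F$ into residue classes modulo $p$ gives
\[
p^kF\left(\frac aq\right)=\sum_{j=0}^{p-1}F\left(\frac{(a+jq)/p}{q}\right).
\]
Each $(a+jq)/p$ lies in $\{1,\ldots,q-1\}$. Hence $p^k\mu\le p\mu$, and again $\mu=0$.
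\end{proof}

\begin{corollary}\label{cor_Q}
There is a constant $B\in\N$, depending only on $k$ and $q$, with the following property. For any $D,T\in\N$, some positive multiple $Q$ of $D$ satisfies
\[
Q\le D(BT)^d\qquad\text{and}\qquad\|QF(a/q)\|\le1/T\quad(1\le a<q).
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem_all_a}, we can scale a basis $\theta_1,\ldots,\theta_d$ of $V_k^-(q)$ so that $F(a/q)=\sum_ic_{a,i}\theta_i$ with all $c_{a,i}\in\Z$. Take $B\ge\max_a\sum_i|c_{a,i}|$, apply Theorem \ref{dirichlet} to $D\theta_1,\ldots,D\theta_d$ with $K=BT$, and put $Q=tD$.
\end{proof}

\begin{definition}\label{def_g}
Given $n,D,T\in\N$, choose $Q$ as in Corollary \ref{cor_Q}. For $1\le a<q$, write $QF(a/q)=b_a+\varepsilon(a/q)$ with $b_a\in\Z$ and $|\varepsilon(a/q)|\le1/T$. Extend $\varepsilon$ to a $1$-periodic function on $q^{-1}\Z$ with $\varepsilon(0)=0$, and put
\[
g(x):=QG(x)-P(x)\varepsilon(x),\qquad x\in q^{-1}\Z\cap[0,n].
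\]
\end{definition}

By Lemma \ref{lem_size},
\begin{equation}\label{eq_close}
|g(x)-QG(x)|\le H/T.
\end{equation}
The function $g$ vanishes at integers. At a point $x$ with fractional part $a/q\ne0$, Equation \eqref{eq_F} gives
\begin{equation}\label{eq_value}
g(x)=P(x)\left(b_a-\sum_{m=1}^{\lfloor x\rfloor}\frac{2Q}{(x-m)^k}\right)
\end{equation}
and, if $x<n-1$,
\begin{equation}\label{eq_g}
\frac{g(x+1)}{P(x+1)}-\frac{g(x)}{P(x)}=-\frac{2Q}{x^k}.
\end{equation}

\section{Proof of the main theorem}\label{sec_proof}

Let $r:=\lfloor\log^2q\rfloor$, and let $q$ be so large that $3(k+1)\le r\le q/8$. For an integer $n\ge q$, put $N:=rn$. Then
\[
\deg P\le N,\qquad q\le N,\qquad 4N/q\le n/2.
\]
We use Definition \ref{def_g} with
\[
D:=L_{4N}^k\qquad\text{and}\qquad T:=2^{N+1}H.
\]
Let $\Delta$ be the difference operator $\Delta f(x):=f(x+1/q)-f(x)$.

\begin{lemma}\label{lem_nonzero}
For some $j\in\{0,1,\ldots,3N\}$, the number $\Delta^Ng(j/q)$ is a nonzero integer.
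\end{lemma}

\begin{proof}
If $x\le4N/q$ in \eqref{eq_value}, then each $q(x-m)$ lies in $\{1,\ldots,4N\}$, so its $k$-th power divides $Q$. Hence $g(j/q)\in\Z$ for $0\le j\le4N$, and all the differences in question are integers.

Suppose that they all vanish. Then there is a polynomial $A$ of degree less than $N$ with $g(j/q)=A(j/q)$ for $0\le j\le4N$. Since $x^k$ divides $P(x)$, the expression
\[
P(x)P(x+1)\left(\frac{A(x+1)}{P(x+1)}-\frac{A(x)}{P(x)}+\frac{2Q}{x^k}\right)
\]
is a polynomial, of degree less than $2N$. By \eqref{eq_g}, it vanishes at $j/q$ whenever $1\le j\le3N$ and $q\nmid j$. There are at least $2N$ such points, so it vanishes identically. This contradicts Lemma \ref{lem_rational} for $R=A/P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take $j$ as in Lemma \ref{lem_nonzero}. By \eqref{eq_close},
\[
Q\,|\Delta^NG(j/q)|\ge|\Delta^Ng(j/q)|-\frac{2^NH}{T}\ge\frac12.
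\]
As $G$ is real on $[0,n/2]$, the mean value theorem for finite differences gives $\Delta^NG(j/q)=q^{-N}G^{(N)}(\xi)$ for some $\xi\in[0,n/2]$. Cauchy's inequality on the circle $|x-\xi|=n/2$ and Lemma \ref{lem_size} yield
\[
|\Delta^NG(j/q)|\le2^{k+3}H\cdot N!\left(\frac2{qn}\right)^N\le2^{k+3}H\left(\frac{2r}q\right)^N.
\]
Comparing the two estimates and using Corollary \ref{cor_Q}, we find
\[
\left(\frac q{2r}\right)^N\le2^{k+4}HQ\le2^{k+4}H\cdot3^{4kN}\left(2^{N+1}BH\right)^d.
\]
Take $N$-th roots and let $n\to+\infty$, with $k$ and $q$ fixed. Since $B$ is independent of $n$ and $H^{1/N}\to q^{6(k+1)/r}$, we obtain
\[
\frac qr\le81^k\left(2q^{6(k+1)/r}\right)^{d+1},\qquad\text{that is,}\qquad
d+1\ge\frac{\log q-\log r-k\log81}{\log2+6(k+1)(\log q)/r}.
\]
As $q\to+\infty$, the numerator is $(1-o(1))\log q$ and the denominator tends to $\log2$. The theorem follows.
\end{proof}

\appendix
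\section{A square-root bound}\label{sec_app}

Replacing finite differences by Hankel determinants gives the following bound. For fixed $k$, it has the same order as \cite[Theorem 1]{Li2026}, with a smaller constant. The determinant step is in the classical style of Kronecker and Pisot (see \cite[Chapter I]{Sal1963}) and replaces the polynomial with small moments in \cite{Li2026}. Steps 1 and 3 below correspond to \cite[Lemmas 4.1 and 4.2]{Li2026}.

\begin{theorem}
For all integers $k\ge2$ and $q\ge3$,
\[
3\dim_{\Q}V_k^-(q)+4\ge\sqrt{\frac{q}{12(k+1)(k+6)\log_2q}}.
\]
\end{theorem}

\begin{proof}
We now use Definition \ref{def_g} with $D:=L_M^k$ and $T:=H^3$, and put
\[
N:=(3d+4)\lceil\log_2H\rceil,\qquad s:=(3d+4)N.
\]
Suppose that the asserted inequality fails. As $n\to+\infty$, we have $s/n\to6(k+1)(3d+4)^2\log_2q$, and $Q\le B^dH^{3d+1/3}$. We can therefore fix $n$ so large that
\[
(k+6)s\le qn/2,\qquad \max\{q,\deg P+2\}\le s<H/4,\qquad 2^{k+4}Q\le H^{3d+1}.
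\]

\textbf{Step 1}: \emph{all values of $g$ are integers.} For $1\le m\le n$,
\[
\frac1{x-m}\binom{x+n}M=\binom{x+n}{n+m}\binom{x-m-1}{n-m}\int_0^1t^{n+m}(1-t)^{n-m}\,\mathrm{d}t,
\]
and the integral lies in $L_M^{-1}\Z$. By Lemma \ref{lem_binom}, the polynomial $QP(x)/(x-m)^k$ takes integer values on $q^{-1}\Z$. Now apply \eqref{eq_value}.

\textbf{Step 2}: \emph{these values satisfy a recurrence.} Let $G_N$ be the sum of the terms of degree less than $N$ in the Taylor series of $G$ at $0$. By Cauchy's inequality, the term of degree $i$ has modulus at most $2^{k+3-i}H$ on $[0,n/2]$. With \eqref{eq_close}, this gives, on $q^{-1}\Z\cap[0,n/2]$,
\[
|QG_N|\le H^{3d+2},\qquad|g-QG_N|\le H^{-2}+2^{-N}H^{3d+2}\le2H^{-2}.
\]
Consider the integer matrix with entries $g((i+j)/q)$, where $0\le i<(k+5)s$ and $0\le j<s$. It is the sum of the matrix with entries $QG_N((i+j)/q)$, which has rank at most $N$, and a matrix with entries of modulus at most $2H^{-2}$. Expand any $s\times s$ minor by linearity in the columns. The terms with more than $N$ columns from the first summand vanish, so the minor has modulus at most
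\[
2^ss!\,H^{(3d+2)N}(2H^{-2})^{s-N}\le(4s/H)^s<1.
\]
All these minors are therefore zero, and the columns are linearly dependent. A relation among the columns is a linear recurrence of order less than $s$. After discarding zero coefficients at its two ends and solving it, we get
\begin{equation}\label{eq_exp}
g(j/q)=\sum_\lambda A_\lambda(j/q)\lambda^j\qquad\text{for } s\le j<(k+5)s.
\end{equation}
Here the $\lambda$ are distinct nonzero complex numbers, the $A_\lambda$ are polynomials, and the \emph{order} $\sum_{A_\lambda\ne0}(1+\deg A_\lambda)$ is less than $s$.

\textbf{Step 3}: \emph{the recurrence is impossible.} Multiplying \eqref{eq_g} by
\[
W(x):=(x+n+1)^{k+1}P(x)=(x-n)^{k+1}P(x+1)
\]
gives
\[
(x-n)^{k+1}g(x+1)-(x+n+1)^{k+1}g(x)+2QW(x)/x^k=0.
\]
This also holds at the integers $0<x<n-1$, where each term vanishes. Put $x=j/q$ and substitute \eqref{eq_exp}. Since $W(x)/x^k$ is a polynomial of degree less than $s$, the left-hand side becomes an exponential polynomial in $j$ of order at most $(k+2)s+s$. It vanishes at the $(k+3)s$ consecutive integers $s\le j<(k+4)s$, so the coefficient of every $\lambda^j$ is the zero polynomial. For $\lambda=1$, division by $W$ shows that $R=A_1/P$ (possibly zero) satisfies $R(x+1)-R(x)=-2Q/x^k$. This contradicts Lemma \ref{lem_rational}.
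\end{proof}

\end{document}
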